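# Limits of geometric confinement in open channel billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well an open channel billiard can hold particles for infinite time. For the Lorentzian channel recently proposed as a field-free magnetic mirror, and for its generalization to any tail exponent, we prove upper and lower bounds on the true loss cone that agree up to a logarithm. For large aspect ratio $x_m/h_0$, the loss cone is nonmonotonic in the profile length. Its narrowest opening in the Lorentzian case scales as $(h_0/x_m)^{2/3}$, up to a logarithmic factor. The same bounds establish the adiabatic formula for the escaping fraction, uniformly in the mirror ratio. We then show that the competition between mirror strength and adiabaticity is not universal. At every fixed aspect ratio $x_m/h_0\ge1$, we construct smooth profiles with a single maximum whose escaping fraction tends to zero as a power of the mirror ratio.

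## I. Introduction

An adiabatic invariant can confine a particle in the absence of an exact conservation law. The standard example is the magnetic mirror, where the near conservation of the magnetic moment reflects particles whose velocities lie outside a loss cone [1]. With two degrees of freedom this confinement can last forever, since invariant tori divide the energy surface [2]. How narrow the loss cone can be made is a harder question, because the particles close to a narrow cone are those for which the time scales are least well separated.

Billiards allow this question to be posed geometrically. A narrowing vessel acts as a mirror [3], and Sales et al. [4] recently studied a planar, field-free version with a Lorentzian half-width of length scale $L$. At aspect ratio $x_m/h_0=10$, their simulations show that the escaping fraction approaches the inverse mirror ratio $1/R$ for long profiles and is smallest at an intermediate $L$. From a sufficient condition for adiabaticity, they estimated that the largest usable mirror ratio grows as $(x_m/h_0)^{2/3}$. They left open whether this competition between mirror strength and adiabaticity occurs in other geometries.

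Several rigorous results bear on the problem. Gorelyshev and Neishtadt [5] proved that the transverse action in a slowly varying waveguide is nearly conserved for polynomially long times, assuming a width bounded away from zero. Invariant tori have been constructed for systems with impacts [6,7], and billiards with dispersing cusps have been studied by hyperbolic methods [8]. The bound $1/R$ on the escaping fraction is the étendue limit of nonimaging optics. Two compound parabolic concentrators joined at their mouths attain it, but their length grows in proportion to $R$ [9]. Trapped sets of positive measure are known from the example of Livshits [10], and the optimization of escape is among the problems listed by Dettmann [11]. These works do not locate the infinite-time loss cone when $R$ grows with $L$, which is the regime containing the optimum.

In this work, we locate it up to a logarithm. This proves that the exponent $2/3$ is both attainable and optimal for the Lorentzian loss cone, and gives the corresponding exponent for other power-law tails. We also answer the question of Ref. [4] by constructing smooth channels of fixed aspect ratio whose escaping fraction is arbitrarily small. All results are analytical.

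Section II defines the model and states the results. Sections III and IV prove the upper and lower bounds on the loss cone. Section V constructs channels that confine without adiabaticity, and Sec. VI contains our conclusions. Two technical steps are given in the appendices.

## II. The billiard

### A. Geometry and measures of confinement

A particle moves with unit speed in the region $|y|\le h(x)$, $|x|\le x_m$. The half-width $h>0$ is smooth, even, and strictly decreasing in $|x|$. The particle is reflected specularly at $y=\pm h(x)$ and escapes at the apertures $x=\pm x_m$. We take $h_0=h(0)=1$, so the mirror ratio is $R=1/h(x_m)$.

Following Ref. [4], the escaping fraction $f_{\rm esc}$ is the fraction of the section $\Sigma=\{x=0,\ v_x>0\}$, measured by $dy\,dv_y$, whose trajectories eventually escape. The transverse action is proportional to

$$J=h(x)|v_y|,$$

and adiabatic theory predicts that a particle launched anywhere escapes precisely when $J<1/R$. We therefore define the opening of the *true* loss cone as

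$$S=\operatorname{ess\,sup}\{J:\ \text{the state }(x,y,\mathbf v)\text{ eventually escapes}\},$$

with respect to Liouville measure. Its nominal value is $1/R$.

Every channel satisfies

$$\frac1R\le f_{\rm esc}\le S. \tag{1}$$

To see this, note that a reflection at $x<0$ cannot decrease $v_x$. Almost every particle entering through the left aperture therefore reaches $\Sigma$. Flux is conserved, so these first crossings cover an area $4/R$ out of the total area $4$. Reversing time and reflecting $x\to-x$ turns them into escaping points. For the second inequality, $J=|v_y|$ on $\Sigma$, so almost all escaping points lie in the band $|v_y|\le S$.

In Secs. III and IV we use the profiles

$$h(x)=g(x/L),\qquad g(u)=(1+u^2)^{-\gamma/2},\qquad\gamma>0, \tag{2}$$

for which $R=(1+x_m^2/L^2)^{\gamma/2}$. The Lorentzian is $\gamma=2$. The letters $c$ and $C$ denote positive constants that depend at most on $\gamma$ and may change between occurrences.

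### B. Main results

**Result 1.** *For the profile (2), with $x_m\ge1$ and any $L>0$,*

$$S\ge\max\left\{\frac1R,\ \frac{c}{1+L}\right\}. \tag{3}$$

*If $L\ge2$ and $R\ge2$, then*

$$\frac1R\le f_{\rm esc}\le S\le\max\left\{\frac1R+\frac CL,\ \frac{C\ln L}{L}\right\}. \tag{4}$$

*Consequently, with $\nu=\gamma/(1+\gamma)$ and for large $x_m$, the opening $S$ is nonmonotonic in $L$ and*

$$c\,x_m^{-\nu}\le\inf_L S\le C\left(\frac{\ln x_m}{x_m}\right)^{\nu}. \tag{5}$$

**Result 2.** *There are absolute constants $C,\kappa>0$ such that, for every aspect ratio $x_m/h_0\ge1$ and every $R>1$, some $C^\infty$ channel of the type defined in Sec. II A has that aspect ratio and mirror ratio and satisfies*

$$f_{\rm esc}\le CR^{-\kappa}. \tag{6}$$

## III. Adiabatic confinement for all times

We prove Eq. (4) by finding an invariant curve close to the nominal loss cone. As $R$ grows, the relevant trajectories become almost parallel to the axis at the center and turn far out in the tails. We first choose coordinates that treat both regions uniformly.

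Let $\varepsilon=1/L$ and extend the channel to all real $x$. We may assume that $L$ is large, since otherwise Eq. (4) follows from $S\le1$. Set

$$j=\max\{R^{-1}+A_0\varepsilon,\ A\varepsilon\ln L\}, \tag{7}$$

where the constants $A_0,A\ge1$ are fixed below. For large $L$, we have $j\le3/5$ and $\varepsilon/j\ll1$.

### A. Return map to the axis

Identify $y$ with $-y$ and record each crossing of the axis by $u=x/L$ and the angle $\theta\in(0,\pi)$ between the velocity and the $x$ direction. The return map $F$ is injective and preserves $du\wedge dp$, where $p=\cos\theta$. Define $(s,w)$ by

$$u=\sinh s,\qquad\cot\theta=\sinh w.$$

Then

$$J=\frac1{\cosh^\gamma s\,\cosh w},\qquad du\wedge dp=\rho\,ds\wedge dw,\qquad\rho=\frac{\cosh s}{\cosh^2w}.$$

The function $-\ln J$ is convex, so $K=\{J\ge j\}$ is a compact convex set.

On $K$, we have $\sin\theta\ge j$, which is much larger than the wall slope $|h'|\le C\varepsilon$. Exactly one collision therefore occurs between crossings. If it takes place at $u_*$, the angle changes by $-2\arctan[\varepsilon g'(u_*)]$. Since $\tan(\theta/2)=e^{-w}$, the image $(\bar u,\bar w)$ is determined by

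$$\begin{aligned}u_*&=u+\varepsilon g(u_*)\sinh w,\\ \bar w&=w+\ln\frac{1+\varepsilon g'(u_*)e^{-w}}{1-\varepsilon g'(u_*)e^{w}},\\ \bar u&=u_*+\varepsilon g(u_*)\sinh\bar w.\end{aligned} \tag{8}$$

Fix a point of $K$ and evaluate there

$$b=\frac{g\cosh w}{\cosh s}=\frac{g^2}{J\cosh s}\le\frac1j.$$

Consider the complex polydisc of radius one about this point in the variables $(s,w)$. On it, $|\cosh s|$ and $|g|$ are comparable to their central values, $|g'|\le C|g/\cosh s|$, and $|e^{\pm w}|$ is at most $C$ times the central value of $\cosh w$.

Divide the first and third lines of Eq. (8) by $\cosh s$. The contraction principle then shows that $F$ is holomorphic on the polydisc of radius $1/2$, and also in $\varepsilon$ for complex $|\varepsilon|\le c/b$, with

$$|F-\mathrm{id}|\le Cb|\varepsilon|. \tag{9}$$

The constants do not depend on the chosen point or on $j$.

To first order, $\bar u-u=-2\varepsilon\,\partial_pJ$ and $\bar p-p=2\varepsilon\,\partial_uJ$. Thus $F$ approximates the flow of the Hamiltonian $J$ for the time $-2\varepsilon$.

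### B. Interpolating Hamiltonian

We use the interpolation of near-identity maps by flows, due to Neishtadt [12] and Benettin and Giorgilli [13], in the following form (see also Ref. [14], Secs. IX.3 and IX.7). A holomorphic family satisfying Eq. (9) is the formal time-one map of a unique series of vector fields $\sum_{i\ge1}\varepsilon^iX_i$. On the polydisc of half the radius,

$$|X_i|\le(Cb)^i\,i^{\,i-1}. \tag{10}$$

If the maps preserve an area form, so does each $X_i$.

Truncate the series at $n=\lfloor cj/\varepsilon\rfloor$, with $c$ small, and call the sum $X$. Since $Cb\varepsilon n\le1/2$, Eq. (10) gives

$$|X-\varepsilon X_1|\le(Cb\varepsilon)^2\sum_{i\ge2}i\,2^{2-i}\le C\varepsilon^2b^2. \tag{11}$$

With $n$ held fixed, the same estimates hold for complex parameter values of modulus up to $e\varepsilon$. On the polydisc of radius $1/8$, the difference between $F$ and the time-one map $\Phi_X$ is bounded by one and vanishes to order $n+1$ in the parameter. The Schwarz lemma yields

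$$|F-\Phi_X|\le e^{-n-1}\le L^{-cA}. \tag{12}$$

By Cauchy's estimates, derivatives of any fixed order obey the same bound on $K$, up to a constant.

Since $K$ is simply connected, $X$ is $-2\varepsilon$ times the vector field of a Hamiltonian $H$. Equation (11) implies, in the coordinates $(s,w)$,

$$|dH-dJ|\le C\varepsilon\rho b^2=C\varepsilon\frac{g^2}{\cosh s}. \tag{13}$$

We now restrict attention to the annulus $j\le J\le5j/4$ and use polar coordinates $(r,\psi)$ in the $(s,w)$ plane. There $J\le3/4$, so $r\ge c$ and

$$c\le-\partial_r\ln J=\gamma\tanh s\cos\psi+\tanh w\sin\psi\le C. \tag{14}$$

In particular, the annulus has bounded radial width. On its outer edge $g=j\cosh w\le1$, and hence

$$\oint\frac{g^2}{\cosh s}\,(|ds|+|dw|)\le2\int_{\mathbb R}\frac{ds}{\cosh s}+2j^2\int_{\cosh w\le1/j}\cosh^2w\,dw\le C.$$

We integrate Eq. (13) along this edge and then radially. With a suitable additive constant in $H$, this gives throughout the annulus

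$$|H-J|\le\Delta\equiv C_0\varepsilon,\qquad\partial_rH=\partial_rJ\,[1+O(\varepsilon/j)], \tag{15}$$

where $C_0\ge1$ is independent of $A$.

### C. A confining invariant curve

The period of the flow of $H$ on the level $H=E$ is

$$T_H(E)=\int_0^{2\pi}\frac{\rho\,r}{|\partial_rH|}\,d\psi.$$

By Eqs. (14) and (15), the radii of the curves $H=E$ and $J=E$ differ by $O(\Delta/j)$. The logarithms of $\rho$, $r$, and $|\partial_rJ|$ have bounded radial derivatives. Therefore

$$T_H(E)=T_J(E)\,[1+O(\Delta/j)]. \tag{16}$$

Appendix B shows that $-E\,T_J'(E)/T_J(E)\ge c$ for all $0<E<1$. Take $E_1=j+3\Delta$ and $E_2=E_1+B\Delta$. For a sufficiently large constant $B$,

$$\ln T_H(E_1)-\ln T_H(E_2)\ge(cB-C)\frac\Delta j\ge\frac\Delta j.$$

Some $E_0\in(E_1,E_2)$ consequently has $|T_H'(E_0)|\ge T_H(E_0)/B$.

On $K$, we have $\cosh s\le L^{1/\gamma}$ and $\cosh w\le L$. Together with Eqs. (14) and (15) and Cauchy's estimates, this shows that the geometric hypotheses of the lemma in Appendix A hold with $Q=L$ and an exponent $C_1$ independent of $A$. We choose $A$ so large that Eq. (12) meets the smallness condition of that lemma, with $t=-2\varepsilon$. The map $F$ then has an invariant disc $U$ with

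$$\{J>j+(B+5)\Delta\}\subset U\subset\{J\ge j\}. \tag{17}$$

It remains to control the motion between crossings. A flight between the axis and a wall covers $|\Delta x|\le1/|v_y|$, so it changes $J$ by at most $C\varepsilon$. A reflection changes $|v_y|$ by at most $2|h'|\le C\varepsilon$.

Every state with $J>j+C\varepsilon$, for a large enough $C$, therefore lies on a trajectory that crosses the axis in $U$. All its later crossings are also in $U$. If $A_0$ is large enough, this trajectory satisfies $h(x)\ge J>1/R$ at all times and never reaches an aperture. Thus $S\le j+C\varepsilon$, which together with Eq. (1) proves Eq. (4).

## IV. Escape outside the nominal loss cone

We now prove Eq. (3). If $x_m\le2L$, it follows from $S\ge1/R\ge g(2)$, so we assume $x_m>2L$. We show that the dispersing flanks connect the apertures to a fixed height in the channel, and that reaching this height requires a large action.

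### A. Comparison with a Sinai billiard

The sign of $g''$ is that of $(\gamma+1)u^2-1$. The walls are therefore strictly dispersing for $|x|\ge L$. Let $y_*=g(1)$ and

$$\mathcal D_*=\{|x|<x_m,\ |y|<\min(h(x),y_*)\}.$$

All the walls of $\mathcal D_*$ are dispersing.

Extend the arc $y=h(x)$, $L\le x\le x_m$, smoothly at both ends, keeping its curvature positive. On the left, continue until the tangent is vertical, at a point $(x_a,Y_0)$ with $x_a>0$. On the right, continue until it is horizontal, at a point $(X_0,y_b)$ with $y_b>0$. Finish both extensions with circular pieces. Reflection in the lines $x=X_0$ and $y=Y_0$ then gives a smooth, strictly convex scatterer on the torus with periods $2X_0$ and $2Y_0$.

The billiard outside this scatterer coincides with the channel in $\mathcal D_*$. In the cell centered at the origin, the rest of its table consists of the parts $|x|\ge x_m$ and $|y|\ge y_*$. Both have nonempty interior, and they are a positive distance apart.

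By Sinai's theorem, the billiard flow outside a smooth scatterer of positive curvature on a two-dimensional torus is ergodic [15,16]. Almost every trajectory therefore visits both parts repeatedly. It contains a *passage*, by which we mean a piece that runs inside $\mathcal D_*$ from an aperture to $|y|=y_*$. A passage is also a trajectory of the channel, and its time reverse escapes with the same values of $J$.

Suppose that every passage has $J>J_0$ during some time interval. Then the states that lie on passages and have $J>J_0$ form a set of positive measure, since almost every trajectory spends zero time in a null set. It follows that $S\ge J_0$.

It thus suffices to find a large value of $J$ on each passage. By symmetry, let the passage end at $y=y_*$. We write $\alpha=\arctan|h'|$ for the wall inclination and $\vartheta=\arcsin v_y$ for the elevation of a flight. The small constant $L_0$ separating the two cases below is fixed in Sec. IV C.

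### B. Long profiles

Let $L\ge L_0$. The last flight of the passage ends at $|x|\le L$ with $\vartheta>0$. If

$$\tan\vartheta\ge\frac{g(1)-g(2)}{3L},$$

then $J\ge y_*\sin\vartheta\ge c/L$ at its end.

Otherwise, the line of this flight, followed backwards, is still above the height $g(2)$ at $|x|=2L$. The flight must then have started on the upper wall at $L<|x|<2L$, heading inwards with $0<\vartheta<\alpha$. The preceding flight makes the angle $2\alpha-\vartheta\in(\alpha,2\alpha)$ with the axis. On this part of the wall $c/L\le\tan\alpha\le C/L$. Just before the collision, therefore,

$$J\ge g(2)\min\{\sin\alpha,\sin2\alpha\}\ge c/L.$$

In both cases $S\ge c/L$.

### C. Short profiles

For $x\ge L$, the profile satisfies

$$\frac{\gamma h}{2x}\le|h'|\le\frac{\gamma h}{x},\qquad2^{-\gamma/2}(L/x)^\gamma\le h\le(L/x)^\gamma. \tag{18}$$

Fix $M\ge1$ with $\gamma M/2\ge\tan(7\pi/16)$, and define $(x_1,y_1)$ by $y_1=h(x_1)=Mx_1$. Since $y_1\to0$ as $L\to0$, we can choose $L_0$ so that $3y_1<y_*$ for $L\le L_0$. Then $L<x_1<x_m$.

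Between the heights $y_1$ and $y_*$, Eq. (18) gives $\alpha\ge7\pi/16$. A reflection there differs from one in a vertical wall by a rotation through $\pi-2\alpha\le\pi/8$. It therefore lowers the elevation by at most $\pi/8$.

Consider the passage after its last crossing of $y=y_1$. Reflections on the upper wall decrease $v_y$, and the final $v_y$ is positive, so the particle climbs throughout this piece. Let $\vartheta$ be the elevation of its first flight.

If $\vartheta\ge\pi/4$, either this flight reaches $y_*$ or the next one has elevation at least $\pi/8$. That next flight cannot return to the convex flank from which it started. It must reach $y_*$ or cross the midplane. In every case $J\ge y_*\sin(\pi/8)$ somewhere.

If $\vartheta<\pi/4$, the flight rises by at most $2x_1\le2y_1$. It ends at a wall point $(x_2,y_2)$ with $y_2\le3y_1$, and we may take $0<x_2\le x_1$. Equation (18) gives $x_2\ge cx_1$, and hence $\tan\alpha\le C$ there.

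Since $\vartheta<\alpha$, the particle can hit this wall only while moving outwards. Its new elevation is $\vartheta-(\pi-2\alpha)$, which must be positive, so $\vartheta\ge c$. Followed backwards, the flight stays in the rectangle $[0,x_2]\times[0,y_2]$ until it reaches $x=0$, because $x_2\le y_2$. There $J=\sin\vartheta\ge c$.

Thus $S\ge c$ for $L\le L_0$, which completes the proof of Eq. (3).

### D. The optimal profile length

For $L\le x_m$, the quantity $1/R$ is comparable to $(L/x_m)^\gamma$, and for $L\ge x_m$ it is bounded below. The first term of Eq. (3) is therefore at least $cx_m^{-\nu}$ when $L\ge x_m^\nu$. The second term is at least $cx_m^{-\nu}$ when $L\le x_m^\nu$. Evaluating Eq. (4) at $L=x_m^\nu(\ln x_m)^{1-\nu}$ gives the other half of Eq. (5).

Moreover, $S\ge c$ for $L\le1$, and $S\to1$ as $L\to\infty$. For large $x_m$, the opening is thus nonmonotonic in $L$, and Result 1 is proved. By Eq. (3), every $L$ at which $S$ is within a factor of two of its infimum satisfies

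$$c\,x_m^\nu(\ln x_m)^{-\nu}\le L\le C\,x_m^\nu(\ln x_m)^{1-\nu}.$$

The bounds also delimit the validity of adiabatic theory. For $R\ge2$, both $Rf_{\rm esc}$ and $RS$ tend to one when $L/(R\ln R)\to\infty$. In contrast, $RS\to\infty$ when $(1+L)/R\to0$.

## V. Confinement without adiabaticity

The losses found in Sec. IV come from the dispersing flanks. We now consider channels whose trapped particles meet only focusing walls.

### A. The elliptic channel

A first example follows from the classical integrability of the ellipse [17]. Take $h=(1-x^2/L^2)^{1/2}$ with $L>x_m\ge\sqrt2$, and let $\ell^2=L^2-1$. The quantity

$$q=v_y^2-(xv_y-yv_x)^2/\ell^2$$

is conserved. For $q>0$, the caustic is a hyperbola that meets the wall at $|y|=\sqrt q$, and almost every trajectory has collisions dense in the arcs $|y|\ge\sqrt q$. For $q<0$, almost every trajectory has collisions dense in the whole ellipse. Up to a null set, escape therefore occurs precisely when $q<R^{-2}$. Integrating over $\Sigma$ gives

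$$f_{\rm esc}=\int_0^1\left[1-\frac{x_m^2\ell^2}{(1+\ell^2)(y^2+\ell^2)}\right]^{1/2}dy.$$

The integrand increases with $\ell$ for $\ell\ge1$. Shortening this profile thus always improves confinement, and $f_{\rm esc}$ decreases to $x_m-\sqrt{x_m^2-1}$ as $R\to\infty$.

At $x_m=10$ this limit is about $0.050$. By comparison, Eq. (1) gives $f_{\rm esc}>0.32$ at the Lorentzian optimum $L\approx7$–$8$ reported in Ref. [4]. The ellipse nevertheless retains a positive loss, which the next construction removes.

### B. The faceted circle

We build the wall from many small facets placed on the unit circle, each with radius of curvature close to two. This is the geometry of the Rowland circle [18]: each facet images one point of the circle onto another, at every angle of incidence. The limiting dynamics is the quarter-turn case of the sawtooth map [19]. We add a small correction that produces nearly square islands, so that the islands almost tile the phase space.

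Let $m\ge3$ be an integer, $N$ a large multiple of four, $a=\pi/N$, and $0<\delta\le1/(8m^2)$. Choose a smooth, even function $P$ of period two such that $P''\le3/4$ everywhere and

$$P(\xi)=\tfrac14\left[\xi^2+\delta V(\xi)\right],\qquad V(\xi)=\xi^{2m},\qquad|\xi|\le1-\frac1{4m}.$$

To obtain $P$, continue $P''$ through negative values near $\xi=\pm1$ so that its mean vanishes. Since $P'(0)=P'(1)=0$, both $|P'|$ and $|P|$ are at most $3/4$.

In polar coordinates on the $(x,y)$ plane, consider the closed curve

$$r(\psi)=1+a^2P(\psi/a-1). \tag{19}$$

It is strictly convex, since its curvature has the sign of $r(r-P'')+2r_\psi^2>0$. It is symmetric about both axes and meets them at the same distance $h_0=r(0)=1+O(a^2)$. We keep this value of $h_0$, since rescaling does not affect $f_{\rm esc}$. Facet $i$ is parametrized by $\psi=a(2i+1+\xi)$ with $|\xi|\le1$, so the $x$ axis passes through junctions between facets.

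Consider a chord from the point $\xi$ of facet $i$ to the point $\bar\xi$ of facet $i+n$. Put $\chi=na\in(0,\pi)$ and assume $\sin\chi\ge1/m$. The length $\mathcal L$ of the chord obeys

$$\mathcal L^2=(r-\bar r)^2+4r\bar r\sin^2\!\left[\chi+\tfrac a2(\bar\xi-\xi)\right].$$

For $|\xi|,|\bar\xi|\le1-1/(4m)$, expansion in $a$ gives

$$\mathcal L=2\sin\chi+a(\bar\xi-\xi)\cos\chi+\frac{a^2\sin\chi}{2}\left[\xi\bar\xi+\frac\delta2\big(V(\xi)+V(\bar\xi)\big)\right]+O(a^3m^C). \tag{20}$$

Here and below, error bounds include the fixed number of derivatives required in Appendix A. They are uniform in $i$ and $n$.

Take three successive points $\xi_0,\xi_1,\xi_2$ on the facets $i$, $i+n$, and $i+2n$. The reflection law says that the sum of the two chord lengths is stationary in $\xi_1$. The terms linear in $a$ cancel, and the factor $\sin\chi$ divides out. The implicit function theorem then gives the collision map

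$$G(\xi_0,\xi_1)=\big(\xi_1,\ -\xi_0-\delta V'(\xi_1)\big)+O(am^C). \tag{21}$$

By rotational symmetry, $G$ is exactly independent of $i$. It is injective and preserves the area form $\partial_\xi\partial_{\bar\xi}\mathcal L\,d\xi\wedge d\bar\xi$.

We take $\delta$ and $a$ to be small powers of $1/m$. Four iterates starting in the square $|\xi_0|,|\xi_1|\le1-1/(3m)$ then remain in the range of Eq. (20). Since $V'$ is odd,

$$G^4(\xi_0,\xi_1)=\big(\xi_0+2\delta V'(\xi_1),\ \xi_1-2\delta V'(\xi_0)\big)+O\big((\delta^2+a)m^C\big).$$

Within the same error, this is the time-$2\delta$ flow of

$$H=\xi_0^{2m}+\xi_1^{2m}.$$

The region $H\le E$ has area $A_mE^{1/m}$, with $2\le A_m\le4$. The period is therefore $T=A_mE^{1/m-1}/m$, and $|T'(1/4)|\ge c/m$. The geometric hypotheses of Appendix A hold with $Q=m$, $\rho=1$, and $E_0=1/4$. Its smallness condition holds if we take $\delta=m^{-C_3}$ and then $N=4m^{C_4}$, with sufficiently large absolute integers $C_3$ and $C_4$.

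For every admissible $n$, the map $G^4$ thus has an invariant disc whose boundary lies in $1/8\le H\le3/8$. This disc contains the square of half-side $1-2/m$ and lies in the square of half-side $1-1/(3m)$. Every chord satisfying

$$\sin\chi\ge1/m,\qquad|\xi|,|\bar\xi|\le1-2/m \tag{22}$$

therefore belongs to a trajectory whose collisions all have $|\xi|\le1-1/(4m)$.

### C. Escaping fraction

The collisions of these trajectories stay at an angular distance of at least $a/(4m)$ from the $x$ axis. The trajectories consequently remain in a strip $|x|\le x_c<h_0$, at whose edge the curve has height at least $ca/m$.

Let $h(x)$ follow the upper half of the curve (19) until slightly beyond $|x|=x_c$. Then continue it smoothly, and strictly decreasing, to the value $h_0/R$ at $|x|=x_m$. This is possible for every $x_m\ge h_0$ and every $R\ge CmN$. The trajectories just constructed are unaffected, so they never escape.

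Finally, we count the remaining chords. The invariant measure on oriented lines equals $dy\,dv_y$ on $\Sigma$ and $|\partial_\xi\partial_{\bar\xi}\mathcal L|\,d\xi\,d\bar\xi$ in chord coordinates. By Crofton's formula, the lines meeting a convex curve have total measure twice its perimeter [17], which here is $4\pi+O(a^2)$. By Eq. (20), the trapped chords (22) have measure

$$N\sum_{\sin(na)\ge1/m}\frac{a^2\sin(na)}2\left(2-\frac4m\right)^2\left[1+O(am^C)\right]=4\pi-O(1/m).$$

The remaining lines have measure $O(1/m)$, while $\Sigma$ has measure $4h_0$. Hence $f_{\rm esc}\le C/m$.

Choosing the largest $m$ allowed by $R\ge Cm^{C_4+1}$ proves Eq. (6) with $\kappa=1/(C_4+1)$. For bounded $R$, the inequality holds for any profile after increasing $C$. This completes the proof of Result 2.

## VI. Conclusions

We have determined the infinite-time loss cone of the Lorentzian channel and its power-law relatives up to a logarithm. Invariant curves confine particles whose action exceeds both the nominal threshold and a level of order $(\ln L)/L$, by a margin of order $1/L$. The dispersing flanks let particles with action of order $1/L$ escape, however small the apertures are. Together, these facts prove that the loss cone of a long channel is narrowest at an intermediate profile length, and they fix the exponent $\gamma/(1+\gamma)$.

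We have also shown that this competition does not limit geometric confinement in general. Smooth channels with a single maximum can trap all but an arbitrarily small fraction of the section at any fixed aspect ratio $x_m/h_0\ge1$. Their walls have slopes of order one, so slow variation plays no role.

Some questions remain. The lower bound $c/(1+L)$ concerns the opening $S$, and we have not proved it for $f_{\rm esc}$. The rise of the Lorentzian escaping fraction at short profile lengths therefore still rests on the simulations of Ref. [4]. We do not know whether the logarithm in Eq. (4) is necessary. Finally, the constants and the exponent $\kappa$ have not been evaluated, so Result 1 gives no numerical prediction at $x_m=10$.

## Appendix A: Invariant curves with polynomial constants

We use Moser's small twist theorem [20], in the form that allows a constant rotation [21]. There are an integer $k$ and a number $\eta_0>0$ with the following property. Let

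$$\bar\phi=\phi+\beta+\tau[z+f_1(\phi,z)],\qquad\bar z=z+\tau f_2(\phi,z) \tag{A1}$$

be a smooth embedding of $(\mathbb R/\mathbb Z)\times[-1,1]$, with $\beta\in\mathbb R$, $0<\tau\le1$, and $\|f_i\|_{C^k}\le\eta_0$. If every closed curve winding around the annulus meets its image, then one such simple closed curve is invariant. The number $\eta_0$ is independent of $\beta$ and $\tau$.

**Lemma.** *For each $C_1$ there is $C_2$ such that the following holds for all $Q\ge2$. Let $\Phi^t$ be the flow of a Hamiltonian $H$ with respect to a planar area form of density $\rho$, and let $T(E)$ be its period. Let $\mathcal A=\{|H-E_0|\le Q^{-C_1}\}$ be an annulus that meets each ray from the origin in one segment. Assume that:*

1. *On $\mathcal A$, the quantities $r$, $1/r$, $\rho$, $1/\rho$, $1/|\partial_rH|$, and the derivatives of $\rho$ and $H$ up to order $k+4$ are bounded by $Q^{C_1}$.*
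2. *$|T'(E_0)|\ge Q^{-C_1}$.*

*Let $F$ be a smooth injective map that is defined on the disc bounded by the outer edge of $\mathcal A$ and preserves some smooth area form. If*

$$\|F-\Phi^t\|_{C^k(\mathcal A)}\le|t|Q^{-C_2}$$

*for some $0<|t|\le1$, then $F$ has an invariant disc whose boundary lies in $\mathcal A$ and surrounds the origin.*

*Proof.* Use $(H,\psi)$ as coordinates and put $D=\rho r/|\partial_rH|$. Then $T=\int_0^{2\pi}D\,d\psi$. In terms of the angle $\phi=\pm T^{-1}\int_0^\psi D\,d\psi$, the flow is $\phi\mapsto\phi+t/T(H)$. By the chain rule, this change of variables, its inverse, and $1/T$ have derivatives up to order $k+2$ bounded by $Q^{C}$, where $C$ now depends only on $C_1$.

Set $H=E_0\pm Q^{-n}z$, choosing the sign that makes the twist positive. Then $F$ takes the form (A1), with

$$\beta=\frac{t}{T(E_0)},\qquad\tau=\frac{|tT'(E_0)|}{T(E_0)^2}\,Q^{-n}.$$

The Taylor remainder of $1/T$ contributes at most $Q^{C-n}$ to $\|f_1\|_{C^k}$. The difference $F-\Phi^t$ contributes at most $Q^{C+2n-C_2}$ to either norm. Choosing first $n$ and then $C_2$ large gives $\tau\le1$ and $\|f_i\|_{C^k}\le\eta_0$.

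A simple closed curve surrounding the origin has an image that also surrounds the origin and encloses the same invariant area. The two curves must therefore intersect. Moser's theorem gives an invariant curve, and $F$ maps the disc it bounds onto itself. ∎

## Appendix B: Twist of the adiabatic flow

In the $(u,p)$ plane, the region $J\ge E$ has area $E\,Y(z)$, where $z=1/E$ and

$$Y(z)=4\int_0^\infty\big[z^2-g(u)^{-2}\big]_+^{1/2}\,du.$$

The period is minus the derivative of this area with respect to $E$. Hence $T_J=zY'-Y$ and $dT_J/dz=zY''$.

Write $z=e^\lambda$ and substitute $1/g=e^{\lambda\sigma}$. This gives

$$Y'(z)=\frac4\gamma\int_0^1W\,d\sigma,\qquad W=e^{\lambda\sigma/\gamma}\left[\frac{\lambda}{1-e^{-2\lambda\sigma/\gamma}}\right]^{1/2}\left[\frac{\lambda}{1-e^{-2\lambda(1-\sigma)}}\right]^{1/2}.$$

Both brackets increase with $\lambda$, so $\partial_\lambda W\ge\sigma W/\gamma$.

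For $x>0$, the ratio $(1-e^{-x/\gamma})/(1-e^{-x})$ lies between $1$ and $1/\gamma$. Therefore $W(1-\sigma)\le CW(\sigma)$ for $\sigma\ge1/2$, and the interval $[1/2,1]$ carries a fixed fraction of the integral. It follows that $zY''/Y'=\partial_\lambda\ln Y'\ge c$. Since $0<T_J\le zY'$,

$$-\frac{E\,T_J'(E)}{T_J(E)}=\frac{z^2Y''}{T_J}\ge\frac{zY''}{Y'}\ge c$$

for all $0<E<1$.

## References

[1] T. G. Northrop, *The Adiabatic Motion of Charged Particles* (Interscience, 1963).

[2] V. I. Arnold, Russ. Math. Surv. **18**(6), 85 (1963).

[3] T. K. Samec, Y. C. Lee, and B. D. Fried, Phys. Rev. Lett. **35**, 1763 (1975).

[4] M. R. Sales, L. C. de Souza, R. L. Viana, E. D. Leonel, and I. L. Caldas, Adiabatic confinement and escape in an open billiard, arXiv:2610.07281.

[5] I. V. Gorelyshev and A. I. Neishtadt, On the adiabatic perturbation theory for systems with impacts, arXiv:math/0503705.

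[6] V. Zharnitsky, Commun. Math. Phys. **211**, 289 (2000).

[7] A. Lerman and V. Zharnitsky, Whispering gallery orbits in Sinai oscillator trap, arXiv:2104.03357.

[8] M. Lenci, Semi-dispersing billiards with an infinite cusp, arXiv:nlin/0107041.

[9] R. Winston, J. C. Miñano, and P. Benítez, *Nonimaging Optics* (Elsevier, 2005).

[10] L. Stoyanov, Santaló's formula and stability of trapping sets of positive measure, arXiv:1601.03828.

[11] C. P. Dettmann, Recent advances in open billiards with some open problems, arXiv:1007.4166.

[12] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[13] G. Benettin and A. Giorgilli, J. Stat. Phys. **74**, 1117 (1994).

[14] E. Hairer, C. Lubich, and G. Wanner, *Geometric Numerical Integration*, 2nd ed. (Springer, 2006).

[15] Ya. G. Sinai, Russ. Math. Surv. **25**(2), 137 (1970).

[16] N. Chernov and R. Markarian, *Chaotic Billiards* (AMS, 2006).

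[17] S. Tabachnikov, *Geometry and Billiards* (AMS, 2005).

[18] H. A. Rowland, Philos. Mag. **16**, 197 (1883).

[19] P. Ashwin, Phys. Lett. A **232**, 409 (1997).

[20] J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).

[21] R. Ortega, J. London Math. Soc. **53**, 325 (1996); Adv. Nonlinear Stud. **1**, 14 (2001).
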